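\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hV}{\widehat V_0}
\newcommand{\hH}{\widehat H}
\newcommand{\tX}{\widetilde X}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{Markovian maximal couplings of hypoelliptic diffusions:\\ reflection and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a diffusion satisfying the parabolic H\"ormander condition has a coupling which is both Markovian and maximal. Under mild global assumptions, such a coupling exists from a given pair of points if and only if the diffusion has a smooth, possibly moving, reflection symmetry which joins them. The coupling is then unique, and is the reflection coupling. If such couplings exist from an open set of pairs, and all points are accessible, then the diffusion is elliptic. This settles the conjecture of Banerjee and Kendall on nilpotent diffusions. Exceptional starting pairs can occur, but they form a closed nowhere dense set unless the diffusion is Brownian motion with drift on a Euclidean space or a circle. For kinetic diffusions, contact diffusions, and Carnot groups without Euclidean factor, there are no exceptional pairs. The main tool is a unique continuation theorem for Markov factors of hypoelliptic diffusions.
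\end{abstract}

\noindent\emph{Keywords:} Carnot group; co-adapted coupling; H\"ormander condition; hypoelliptic diffusion; Markov factor; Markovian coupling; maximal coupling; nilpotent diffusion; reflection coupling; rigidity; unique continuation.

\section{Introduction}

The reflection coupling of Euclidean Brownian motion has two virtues which are seldom found together: it never looks into the future, and it makes the two copies meet as fast as total variation distance allows. For elliptic diffusions this combination is known to demand a great deal of symmetry \cite{Kuwada09,BK17}. The hypoelliptic case was left open in \cite{BK17}. Banerjee and Kendall \cite{BK16} then ruled out such couplings for the Kolmogorov diffusion, and conjectured that they can be ruled out for every non-trivial nilpotent diffusion. This paper treats hypoelliptic diffusions in general. We first fix the class of processes and the coupling terminology, and then state the questions to be answered.

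\subsection{Hypoelliptic diffusions}

Let $M$ be a connected smooth $n$-manifold, with a fixed smooth positive reference measure. Given smooth vectorfields $V_0,\dots,V_d$, consider the diffusion $X$ with generator $L=V_0+\frac12\sum_{i=1}^dV_i^2$, semigroup $P_t$ and transition density $p_t$. The space-time process $Z_t=(t,X_t)$ has generator
\[
\cL=\hV+\tfrac12\sum_{i=1}^dV_i^2,\qquad \hV=\partial_t+V_0 .
\]
We write $\nabla f=\sum_{i\ge1}(V_if)V_i$ and $\Gamma(f,g)=\sum_{i\ge1}(V_if)(V_ig)$. Let $H$ be the span of $V_1,\dots,V_d$; its rank may vary. The diffusion is \emph{elliptic} at those points where $H$ has rank $n$. Unless otherwise stated we assume the following.
\begin{itemize}
\item[(A1)] The Lie algebra generated by $\hV,V_1,\dots,V_d$ spans every tangent space of $\R\times M$.
\item[(A2)] The diffusion does not explode, and $P_t$ preserves $C_0(M)$.
\item[(A3)] For all $a,b\in M$ there is $t>0$ such that $P_t(a,\cdot)$ and $P_t(b,\cdot)$ are not mutually singular.
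\end{itemize}
Here (A1) is the parabolic H\"ormander condition. Assumption (A3) says only that any two copies can be made to meet with positive probability, and it holds whenever $p_t$ is positive. A point $m$ is \emph{accessible} from $x$ if $p_t(x,m)>0$ for some $t>0$.

A \emph{nilpotent diffusion} is one for which (A1) holds and $V_0,\dots,V_d$ are complete and generate a nilpotent Lie algebra. Examples are Brownian motion together with its iterated time integrals (the Kolmogorov diffusion), and Brownian motion on a Carnot group. For nilpotent diffusions (A2) and (A3) are automatic (Lemma~\ref{lem:nil}).

\subsection{Maximal couplings}

Let $X$ and $Y$ be copies of the diffusion started from $x$ and $y$, with coupling time $\tau=\inf\{t:X_s=Y_s\text{ for all }s\ge t\}$. The coupling is \emph{maximal} if, for every $t>0$, $\P[\tau>t]$ equals the total variation distance between $P_t(x,\cdot)$ and $P_t(y,\cdot)$. Maximal couplings always exist \cite{Griffeath,Pitman,SS}, but the general constructions anticipate the future.

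Following \cite{BK17}, we call the coupling \emph{Markovian} if $X$ and $Y$ are both $L$-diffusions with respect to one filtration $(\cF_t)$. Such couplings are also called co-adapted or immersed. The class contains the Markovian couplings of \cite{BK16}, where the pair must itself be a Markov process. We abbreviate ``Markovian maximal coupling'' to MMC, and write $\cM\subseteq M\times M$ for the set of pairs from which an MMC exists.

Hsu and Sturm \cite{HS} proved that reflection gives the only MMC of Euclidean Brownian motions. Kuwada \cite{Kuwada07,Kuwada09} showed that a reflection symmetry is sufficient for an MMC of Riemannian Brownian motions, and that it is necessary on homogeneous spaces. The most general result is the following theorem of \cite{BK17}.
\begin{quote}
\emph{Suppose that $L$ is elliptic and non-explosive, that the Riemannian metric it defines is complete, and that $\cM$ has non-empty interior. Then, up to scale, $M$ is a Euclidean space, a sphere or a hyperbolic space. The drift is a Killing vectorfield, to which a dilation may be added in the Euclidean case.}
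\end{quote}
The non-elliptic results known to us concern particular examples. Besides the Kolmogorov diffusion \cite{BK16}, Markovian couplings are known to miss the maximal rate from certain pairs in the Heisenberg group \cite{BGM}, and for the kinetic Langevin diffusion with quadratic potential \cite{BCS}. Explicit \emph{non}-Markovian maximal couplings on several sub-Riemannian spaces are constructed in \cite{LN}.

\subsection{Reflections}

A \emph{symmetry} is a diffeomorphism $\Phi(t,a)=(t,\Phi_t(a))$ between open subsets of $\R\times M$ which preserves $\cL$.

\begin{definition}\label{def:refl}
A \emph{reflection} is an involutive symmetry $\Phi$ of an open set $\Omega\subseteq(0,\infty)\times M$, such that $\Omega$ is the disjoint union of the fixed set $\Pi_0$ and two open sets $D^+$, $D^-$ which $\Phi$ interchanges. It \emph{joins} $x$ to $y$ if the following holds almost surely for the diffusion started from $x$. There is $\tau\in(0,\infty]$ with $Z_t\in D^+$ for $0<t<\tau$, with $Z_\tau\in\Pi_0$ if $\tau<\infty$, and with $\Phi_t(X_t)\to y$ as $t\downarrow0$. The \emph{reflection coupling} is then given by $Y_t=\Phi_t(X_t)$ for $0<t<\tau$ and $Y_t=X_t$ for $t\geq\tau$.
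\end{definition}

Non-elliptic diffusions can have reflections. For instance the Grushin diffusion, with $V_0=0$, $V_1=\partial_1$ and $V_2=x_1\partial_2$, is nilpotent and is invariant under $x_2\mapsto c-x_2$. So the conjecture of \cite{BK16} cannot hold for every starting pair. It has to be read as a statement about generic pairs, as in the theorem quoted above.

\subsection{Questions}

We answer three questions.
\begin{itemize}
\item[Q1:] From which pairs does a hypoelliptic diffusion admit an MMC, and what form can it take?
\item[Q2:] Can a non-elliptic diffusion admit MMCs from an open set of pairs?
\item[Q3:] Which nilpotent diffusions admit MMCs?
\end{itemize}
The elliptic arguments use Varadhan asymptotics to identify the set where coupling occurs with a metric bisector. Under (A1) alone there need be no metric. Nor can one appeal to a general unique continuation principle for solutions of hypoelliptic equations \cite{Bahouri}. We use instead unique continuation for $\sigma$-algebras which are invariant under the semigroup.

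Section~\ref{sec:local} collects local estimates, and Section~\ref{sec:uc} proves the unique continuation result (Theorem~\ref{thm:uc}). Section~\ref{sec:refl} answers Q1: an MMC exists exactly when a reflection joins the starting points, and it is then the reflection coupling (Theorem~\ref{thm:main}). Section~\ref{sec:rigid} gives a bracket condition which excludes MMCs from every pair (Theorem~\ref{thm:none}), and answers Q2 negatively when all points are accessible (Theorem~\ref{thm:rigid}). It then answers Q3 by proving the conjecture for generic pairs (Theorem~\ref{thm:nil}) and by finding $\cM$ exactly for Carnot groups (Corollary~\ref{cor:carnot}). Section~\ref{sec:conc} lists some remaining problems.

\section{Local estimates for hypoelliptic diffusions}\label{sec:local}

Write $\P_z$, $\E_z$ for the space-time diffusion started from $z$. For open $W\subseteq\R\times M$ with time-slices $W_t$, set
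\[
Q_{t,T}f(a)=\E_{(t,a)}\big[f(X_T)\,;\,Z\text{ stays in }W\text{ up to time }T\big].
\]
A bounded Borel function on $W$ is \emph{harmonic} if it is a martingale along $Z$, stopped on leaving any relatively compact open subset of $W$, from every starting point.

We use the following standard consequences of H\"ormander's theorem \cite{Hormander,Bony,Stroock}. Harmonic functions are smooth, and a uniformly bounded family of them is bounded in $C^\infty_{\rm loc}$. Killed diffusions have smooth densities. The kernel $p_t(a,m)$ is smooth for $t>0$, solves the backward equation, and tends to $0$ as $t\downarrow0$ if $a\ne m$.

\begin{lemma}\label{lem:cross}
Let $C\subset N$ be a compact and an open subset of $\R\times M$. Let $\sigma$ be the time taken to leave $N$ from a point of $C$, or to reach $C$ from a point outside $N$. There is $c>0$ such that $\E[e^{-\lambda^2\sigma/2}]\le e^{-c\lambda}$ for all large $\lambda$, uniformly in the starting point. In particular $\P[\sigma\le s]\to0$ uniformly as $s\downarrow0$.
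\end{lemma}

\begin{proof}
Take $g\in C_c^\infty(N)$ equal to $1$ on $C$, and $c>0$ with $c^2\sup\Gamma(g,g)<1$. For large $\lambda$ both processes $\exp(\pm c\lambda g(Z_s)-\lambda^2s/2)$ are supermartingales. Stop them after time $\sigma$.
\end{proof}

To work near a point $w=(t_0,a_0)\in W$, choose coordinates with $a_0=0$, and a cylinder $I\times B$ about $w$ with compact closure in $W$. Let $B_\rho$ be the ball of radius $\rho$. Put $\widetilde V_i=\chi_0V_i$, where $\chi_0\in C_c^\infty(B)$ equals $1$ on a smaller ball $B'$. Let $\tX$ be the corresponding diffusion in $\R^n$ started from $0$, and let $J$ be the derivative of its flow at $0$. Then $\tX_s\to0$ and $J_s\to\mathrm{Id}$ in every $L^p$ as $s\downarrow0$. The symbol $\dd$ applied to a function denotes its spatial differential.

\begin{lemma}\label{lem:loc}
Let $\psi\in C_c^\infty(B')$ with $|\psi|\le1$, let $T=t_0+s$, and let $h(t,a)=Q_{t,T}\psi(a)$. Then, uniformly in $\psi$,
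\[
h(w)=\E[\psi(\tX_s)]+O(s),\qquad \dd h(w)=\E[\dd\psi(\tX_s)J_s]+O(s).
\]
\end{lemma}

\begin{proof}
Let $\widetilde h$ be the analogue of $h$ for the vectorfields $\widetilde V_i$, without killing. Extend $h-\widetilde h$ by zero to $t\ge T$. Since $h$ and $\widetilde h$ have the same terminal values, the result is harmonic on all of $I\times B'$, and it is bounded by $2$. Its second derivatives near $w$ are therefore bounded independently of $\psi$ and $T$. It vanishes for $t\ge t_0+s$, so its value and differential at $w$ are $O(s)$.
\end{proof}

Taking $W=\R\times M$, we see that near any point there are coordinates $(t,h_1,\dots,h_n)$ with $h_j=P_{T-t}f_j$ and $f_j\in C_c^\infty(M)$. We call these \emph{harmonic coordinates}. Their use to prove smoothness of a symmetry is a familiar device; compare \cite{CL}.

\section{Unique continuation for Markov factors}\label{sec:uc}

\begin{definition}
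A \emph{Markov factor} on an open set $W\subseteq\R\times M$ is a family of $\sigma$-algebras $\cB_t$ of Borel subsets of $W_t$, such that $Q_{t,T}$ maps bounded $\cB_T$-measurable functions to $\cB_t$-measurable functions for all $t<T$. A bounded Borel function $F$ on $W$ is \emph{observable} if each $F(t,\cdot)$ is $\cB_t$-measurable. A point is \emph{resolved} if it has a neighbourhood such that every bounded Borel function vanishing off that neighbourhood is observable.
\end{definition}

Observable functions are closed under Borel composition and bounded pointwise limits. The set $U$ of resolved points is open, and every bounded Borel function vanishing off $U$ is observable.

\begin{theorem}[Unique continuation]\label{thm:uc}
For any Markov factor on $W$, the diffusion started from an unresolved point, and killed on leaving $W$, almost surely visits no resolved point.
\end{theorem}

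The proof is modelled on Bony's proof of the strong maximum principle. Put $K=W\setminus U$. A \emph{contact} is a pair $(w,\varphi)$, where $w\in K$ and $\varphi$ is smooth near $w$, with $\varphi(w)=0$ and $\{\varphi>0\}\subseteq U$ near $w$. The Bony--Brezis theorem \cite{Bony,Brezis} states that if a smooth vectorfield $V$ satisfies $V\varphi(w)\le0$ at every contact, then its forward trajectories from $K$ stay in $K$ for as long as they stay in $W$.

\begin{proof}
\emph{Step 1: if $G\in C_c^\infty(W)$ is observable, then the flow of $\nabla G$ preserves $U$.}
The function $\cL G$ is observable, being the pointwise limit of $\varepsilon^{-1}(Q_{t,t+\varepsilon}G(t+\varepsilon,\cdot)-G(t,\cdot))$. So is $\Gamma(G,G)=\cL G^2-2G\cL G$. By Girsanov's theorem, the killed semigroup of $\cL+\lambda\nabla G$ sends $F$ to the function
\[
z\mapsto e^{-\lambda G(z)}\,\E_z\Big[F(Z_T)\exp\Big(\lambda G(Z_T)-\int_t^T\big(\lambda\cL G+\tfrac12\lambda^2\Gamma(G,G)\big)(Z_s)\,\dd s\Big);\ Z\text{ stays in }W\Big].
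\]
If $F$ is observable then this function is $\cB_t$-measurable, as one sees by approximating the integral with Riemann sums. Take $F\in C_c(U)$, put $T=t+\rho/\lambda$, and let $\lambda\to\infty$. The limit is $F\circ\exp(\rho\nabla G)$, which is therefore observable. Hence $\exp(-\rho\nabla G)U\subseteq U$. The same applies to $-G$.

\smallskip
\emph{Step 2: observable cut-offs.}
Use the notation of Lemma~\ref{lem:loc}, with $B_{3\rho}\subseteq B'$. Suppose that $0\le\psi\le1$ is $\cB_T$-measurable and supported in $B_\rho$, and that $h(w)\ge c>0$. If $s$ is small, in terms of $c$ and $\rho$ only, then Lemma~\ref{lem:cross} gives $h(t,a)<c/2$ for $|t-t_0|<s$ and $a\notin B_{2\rho}$. Let $\kappa$ be smooth, zero on $[0,c/2]$, and the identity near $h(w)$. Multiply $\kappa(h)$ by a smooth cut-off in time. This gives an observable $G\in C_c^\infty((t_0-s,t_0+s)\times B_{3\rho})$ which equals $h$ near $w$.

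\smallskip
\emph{Step 3: every contact has $\Gamma(\varphi,\varphi)(w)=0$.}
Suppose instead that $\Gamma(\varphi,\varphi)(w)=v^2>0$. Take $B$ so small that $\{\varphi>0\}\cap(I\times B)\subseteq U$. Let $\chi\in C_c^\infty(B_\rho)$ take values in $[0,1]$ and equal $1$ near $0$. Let $g$ be smooth and non-decreasing, with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$. Then $\psi=\chi\,g(\varphi(T,\cdot)/\sqrt s)$ is $\cB_T$-measurable. As $s\downarrow0$, the variable $\varphi(T,\tX_s)/\sqrt s$ converges in law to a centred Gaussian $\gamma$ of variance $v^2$. By Lemma~\ref{lem:loc},
\[
h(w)\to\E[g(\gamma)]>0,\qquad \sqrt s\,\dd h(w)\to\E[g'(\gamma)]\,\dd\varphi(w).
\]
Step 2 now supplies an observable $G\in C_c^\infty(W)$ with $\Gamma(G,\varphi)(w)>0$. The flow of $\nabla G$ carries $w$ into $\{\varphi>0\}\subseteq U$, contradicting Step 1.

\smallskip
\emph{Step 4: every contact has $\hV\varphi(w)\le0$.}
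Suppose instead that $\hV\varphi(w)>0$. By Step 3 and the Bony--Brezis theorem, the flows of all linear combinations of $\widetilde V_1,\dots,\widetilde V_d$ preserve each set $K_t\cap B$, $t\in I$. By Wong--Zakai approximation, so do the stochastic flow $\xi_s$ of the driftless Stratonovich equation with these vectorfields, and its inverse. The usual decomposition of flows \cite{Kunita} gives $\tX_s=\xi_s(\eta_s)$, where
\[
\dot\eta_s=(\dd\xi_s(\eta_s))^{-1}\,\widetilde V_0(\xi_s(\eta_s)),\qquad\eta_0=0.
\]
Moment estimates for flows show that $\sup_{r\le s}\|\xi_r-\mathrm{id}\|_{C^1}\le s^{1/4}$ outside an event of probability $O(s^4)$. Off that event $\eta_s=sV_0(0)+O(s^{5/4})$, and so $\varphi(T,\eta_s)=s\hV\varphi(w)+o(s)$. Hence $\eta_s$, and therefore also $\tX_s$, lies at distance at least $cs$ from $K_T$, for some fixed $c>0$.

Choose a smooth function $\psi_s:B\to[0,1]$ with $|\dd\psi_s|\le C/s$, which vanishes near $K_T$ and equals $1$ at distance $cs/2$ or more from $K_T$. For any $f\in C_c^\infty(B')$ the function $\psi=\psi_sf$ is $\cB_T$-measurable. The exceptional event contributes $O(s^{-1}\cdot s^2)$ to the differential in Lemma~\ref{lem:loc}, by Cauchy--Schwarz. Consequently
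\[
h(w)\to f(0),\qquad \dd h(w)\to\dd f(0)\qquad(s\downarrow0).
\]
Apply this to cut-off coordinate functions. We obtain observable $h_1,\dots,h_n$ such that $(t,h_1,\dots,h_n)$ is a chart on some neighbourhood $N$ of $w$. Now apply it to a bump function, with much smaller $\rho$ and $s$. Step 2 gives an observable $G\in C_c^\infty(N)$ with $G(w)>0$. Any bounded Borel function vanishing off $\{G>0\}$ is the product of $\one_{\{G>0\}}$ and a Borel function of $(t,h_1,\dots,h_n)$, so it is observable. Thus $w\in U$, a contradiction.

\smallskip
By Steps 3 and 4, $K$ is forward invariant under $\hV+\sum c_iV_i$ for all constants $c_i$. The support theorem \cite{SV} shows that the diffusion stays in $K$ until it leaves $W$.
\end{proof}

\section{Markovian maximal couplings are reflection couplings}\label{sec:refl}

Fix $x\ne y$. As in Pitman's construction \cite{Pitman}, consider the difference $u(t,\cdot)=p_t(x,\cdot)-p_t(y,\cdot)$ on $(0,\infty)\times M$. Set
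\begin{equation}\label{eq:sets}
D^\pm=\{\pm u>0\},\qquad \Pi=\{u=0\},\qquad \Pi_0=\{u=0,\ \Gamma(u,u)>0\}.
\end{equation}
We call $\Pi$ the \emph{mirror}. Its non-characteristic part $\Pi_0$ is a smooth hypersurface, and $\Omega=D^+\cup\Pi_0\cup D^-$ is open.

\begin{theorem}[Structure of Markovian maximal couplings]\label{thm:main}
There is an MMC from $(x,y)$ if and only if some reflection joins $x$ to $y$. In that case the MMC is unique in law, and it is the reflection coupling of a reflection whose sets $D^\pm$ and $\Pi_0$ are those of \eqref{eq:sets}.
\end{theorem}

In particular, the pair $(X,Y)$ in an MMC is itself a Markov process, so the two meanings of ``Markovian'' lead to the same set $\cM$.

Sufficiency is the classical reflection principle. If $\Phi$ joins $x$ to $y$, then It\^o's formula shows that $Y$ solves the martingale problem for $L$ in the filtration of $X$. Moreover, with the sets of Definition~\ref{def:refl},
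\[
\P[X_t\in D_t^+]-\P[Y_t\in D^+_t]=\P[\tau>t],
\]
so the coupling is maximal.

For the rest of the section, let $(X,Y)$ be an MMC from $(x,y)$. Sections~\ref{sec:exit} and~\ref{sec:near} use only (A1) and non-explosion.

\subsection{Coupling occurs at non-characteristic points}\label{sec:exit}

The laws of $X_t$ and $Y_t$ on the event $\{\tau>t\}$ differ by $u(t,\cdot)$, and maximality says that each has total mass $\int u^+(t,\cdot)$. Hence, as in \cite[Lemma 2]{BK17},
\begin{equation}\label{eq:dens}
\text{on }\{\tau>t\},\quad X_t\text{ has density }u^+(t,\cdot)\quad\text{and}\quad Y_t\text{ has density }u^-(t,\cdot).
\end{equation}
So $\{\tau>t\}=\{X_t\ne Y_t\}$ almost surely, and $\tau$ is a stopping time of the augmented filtration. By continuity $Z_\tau\in\Pi$ when $\tau<\infty$.

\begin{lemma}\label{lem:exit}
Almost surely $(t,X_t)\in D^+$ and $(t,Y_t)\in D^-$ for all $0<t<\tau$, and $Z_\tau\in\Pi_0$ if $\tau<\infty$.
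\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. On $\{\tau>\varepsilon\}$ let $\sigma\le\tau$ be the first time after $\varepsilon$ at which $Z$ leaves $D^+$. Let $\kappa$ be the law of $Z_\sigma$ on $\{\tau>\varepsilon,\sigma<\infty\}$; it is carried by $\Pi$. We show that it is carried by $\Pi_0$, by a calculation in the spirit of Kato's inequality.

Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Take a non-negative $f\in C_c^\infty((\varepsilon,\infty)\times M)$. Dynkin's formula for $f\eta(u/\delta)$, together with \eqref{eq:dens}, gives
\[
\int f\,\dd\kappa\le\int u^+\,\big|\cL\big(f\eta(u/\delta)\big)\big|
\le C_f\,\big|\{0<u<\delta\}\cap\operatorname{supp}f\big|+\frac C\delta\int_{\{0<u<\delta\}}f\,\Gamma(u,u),
\]
where $C$ does not depend on $f$. Integrating by parts, the last term equals
$C\sum_i\int\min(u^+/\delta,1)\,V_i^*(fV_iu)$. Letting $\delta\downarrow0$ yields
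\[
\int f\,\dd\kappa\le C\sum_i\int_{D^+}V_i^*(fV_iu).
\]
Now replace $f$ by $f\eta(\Gamma(u,u)/\delta^2)$. The new integrands are bounded uniformly in $\delta$, because $|V_iu|\le\delta$ and $|\dd\Gamma(u,u)|=O(\delta)$ on their supports. They vanish where $\Gamma(u,u)>\delta^2$. They also vanish almost everywhere on $\{\Gamma(u,u)=0\}$, since the gradient of a smooth function vanishes almost everywhere on its zero set. So the right side tends to $0$, and $\kappa\{\Gamma(u,u)=0\}=0$.

From a point of $\Pi_0$, the semimartingale $u(Z)$ has positive rate of quadratic variation and locally bounded drift, so it takes negative values immediately. But $u(Z_t)>0$ at all rational times in $(0,\tau)$. Hence $\sigma=\tau$. Let $\varepsilon\downarrow0$, and argue in the same way for $Y$.
\end{proof}

\subsection{Near the mirror the coupling is a reflection}\label{sec:near}

Fix $w\in\Pi_0$. The method of characteristics gives a smooth function $r$ near $w$ which has the sign of $u$ and satisfies $\Gamma(r,r)=1$. Nearby points can be written uniquely as $z=\exp(r(z)\nabla r)\,\pi(z)$ with $\pi(z)\in\Pi_0$. Define
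\[
\Phi^0(z)=\exp(-r(z)\nabla r)\,\pi(z).
\]
This is a smooth involution which preserves $t$. By a \emph{box} we mean a small neighbourhood of $w$ of the form $\{|r|<\rho,\ \pi\in A\}$; its \emph{width} is $\rho$.

\begin{lemma}\label{lem:near}
There is a box $N$ with the following property. Almost surely, whenever $0<t<\tau$ and one of $(t,X_t)$, $(t,Y_t)$ lies in $N$, the other is its image under $\Phi^0$. Moreover $\Phi^0$ is a symmetry of $N$.
\end{lemma}

\begin{proof}
For $z\in D^+\cup D^-$, let $\zeta$ be the time taken to reach $\Pi$ and let $e$ be the point reached. For bounded continuous $f$ put $\omega_\lambda(z,f)=\E_z[f(e)e^{-\lambda^2\zeta/2}]$. By Lemma~\ref{lem:exit}, $X$ and $Y$ first reach $\Pi$ at the same time and place. Conditioning on $\cF_t$ shows that, almost surely on $\{\tau>t\}$,
\begin{equation}\label{eq:samelaw}
\omega_\lambda((t,X_t),f)=\omega_\lambda((t,Y_t),f)\qquad\text{for all }\lambda\text{ and }f .
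\end{equation}
We recover the position from the asymptotics of $\omega_\lambda$.

Fix a box $N_0$. Choose a box $N_1$ with closure in $N_0$, whose width is less than the constant $c_0$ of Lemma~\ref{lem:cross} for passage from $N_1$ to the complement of $N_0$. (Shrinking $N_1$ does not spoil $c_0$.) Let $z\in N_1\cap D^+$, and let $\sigma$ be the time taken to leave $N_0\cap D^+$. The martingale part of $r(Z)$ is a Brownian motion. Let $\E^\lambda_z$ refer to the diffusion with the extra drift $-\lambda\nabla r$. By Girsanov's theorem and Lemma~\ref{lem:cross}, with time measured from the start,
\[
\omega_\lambda(z,f)=e^{-\lambda r(z)}\,\E^\lambda_z\Big[f(Z_\sigma)\exp\Big(-\lambda\int_0^\sigma\cL r(Z_s)\,\dd s\Big);\,Z_\sigma\in\Pi\Big]+O(e^{-c_0\lambda}).
\]
Under $\P^\lambda_z$, and on the time-scale $1/\lambda$, the process converges to the flow of $-\nabla r$. This flow crosses $\Pi$ transversally at $\pi(z)$. For fixed $k$ and large $\lambda$, the process $\exp(kr(Z_s)+k\lambda s/4)$ is a supermartingale up to $\sigma$, so each exponential moment of $\lambda\sigma$ stays bounded. We may therefore pass to the limit. The same argument works in $D^-$, and gives
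\begin{equation}\label{eq:asym}
e^{\lambda|r(z)|}\,\omega_\lambda(z,f)\longrightarrow c(z)f(\pi(z)),\qquad c(z)>0,\qquad z\in N_1\setminus\Pi.
\end{equation}

Next choose a box $N$ with closure in $N_1$, whose width is less than the constant $c_1$ for passage from the complement of $N_1$ to $N$. Suppose that $z\in N\setminus\Pi$, and that $z'$ is a point on the other side of $\Pi$ with the same functions $\omega_\lambda$. Take $f\ge0$ supported in $N$ with $f(\pi(z))>0$. If $z'\notin N_1$ then $\omega_\lambda(z',f)=O(e^{-c_1\lambda})$, which contradicts \eqref{eq:asym}. So $z'\in N_1$, and then \eqref{eq:asym} forces $|r(z')|=|r(z)|$ and $\pi(z')=\pi(z)$. Thus $z'=\Phi^0(z)$. With \eqref{eq:samelaw} and path continuity, this proves the first assertion.

For $F\in C_c^\infty(N\cap D^-)$ we now have $F(t,Y_t)=F\circ\Phi^0(t,X_t)$ before $\tau$. Comparing drifts and using \eqref{eq:dens}, we find $(\cL F)\circ\Phi^0=\cL(F\circ\Phi^0)$ on $N\cap D^+$. Since $\Phi^0$ is a smooth involution, it preserves $\cL$ throughout $N$.
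\end{proof}

\subsection{The reflection extends away from the mirror}

\begin{lemma}\label{lem:reach}
From every point of $D^\pm$ the diffusion reaches $\Pi$ with positive probability, and it almost surely does so first at a point of $\Pi_0$.
\end{lemma}

\begin{proof}
Consider $D^+$. The probability of leaving it through $\Pi\setminus\Pi_0$ is a harmonic function. It vanishes almost everywhere by Lemma~\ref{lem:exit} and \eqref{eq:dens}, and hence everywhere.

Suppose that exit is impossible from some point. The killed diffusion has a density, so exit is then impossible from a set of positive measure in some slice $D_t^+$. By \eqref{eq:dens}, with positive probability $\tau>t$ and $X_t$ lies in this set. On that event $X_T\in D^+_T$ and $Y_T\in D^-_T$ for all $T>t$. Conditioning on $\cF_t$ produces two starting points whose laws are always mutually singular, contrary to (A3).
\end{proof}

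\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to construct the reflection and to prove uniqueness.

\smallskip
\emph{Step 1: $Y_t$ is a function of $X_t$.}
Let $\cB_t$ consist of the Borel sets $A\subseteq D_t^-$ such that, on $\{\tau>t\}$, the variable $\one_A(Y_t)$ is almost surely a function of $X_t$. Write $Q^\pm$ for the semigroups killed on leaving $D^\pm$. If $f(Y_T)=f'(X_T)$ on $\{\tau>T\}$, then Lemma~\ref{lem:exit} gives, on $\{\tau>t\}$,
\[
Q^-_{t,T}f(Y_t)=\E[f(Y_T);\tau>T\mid\cF_t]=\E[f'(X_T);\tau>T\mid\cF_t]=Q^+_{t,T}f'(X_t).
\]
So $(\cB_t)$ is a Markov factor on $D^-$. By Lemma~\ref{lem:near}, all points of $D^-$ in some neighbourhood of $\Pi_0$ are resolved. By Lemma~\ref{lem:reach}, the killed diffusion visits such points with positive probability from every starting point. Theorem~\ref{thm:uc} shows that every point of $D^-$ is resolved. Hence for each $t$ there is a Borel map $\phi_t$ with $Y_t=\phi_t(X_t)$ almost surely on $\{\tau>t\}$.

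\smallskip
\emph{Step 2: this function has a smooth version.}
Let $S$ be the closed support of the expected occupation measure of $(t,X_t,Y_t)$ over $0<t<\tau$. By \eqref{eq:dens}, the points $(t,a)$ with $(t,a,b)\in S$ for some $b$ are dense in $D^+$.

Fix $z\in D^+$, and let $\sigma$ denote the exit time from $D^+$. By Lemma~\ref{lem:reach} there are $T$ and a non-negative $f\in C_c(M)$ such that the harmonic function $g(z')=\E_{z'}[f(X_T);\sigma\le T]$ is positive at $z$. On $\{\tau>t\}$,
\[
g(t,X_t)=\E[f(Y_T);\tau\le T\mid\cF_t]\le P_{T-t}f(Y_t).
\]
By (A2), $b$ is therefore confined to a compact set when $(t,a,b)\in S$ and $(t,a)$ is near $z$. In particular, there is at least one point of $S$ above each point of $D^+$.

Now let $f\in C_c(M)$ and $T$ be arbitrary, and put $h=P_{T-t}f$. The function
\[
h'(z)=\E_z[f(\phi_T(X_T));\sigma>T]+\E_z[h(Z_\sigma);\sigma\le T]
\]
is harmonic on $D^+\cap\{t<T\}$, and hence smooth. Optional stopping at $\tau\wedge T$ gives $h(t,Y_t)=h'(t,X_t)$ almost surely on $\{\tau>t\}$. By continuity, $h(t,b)=h'(t,a)$ whenever $(t,a,b)\in S$, $(t,a)\in D^+$ and $t<T$. The functions $h$ separate points, so above $D^+$ the set $S$ is the graph of a map $\Phi$. This map is continuous, by the compactness above. It is smooth, because it pulls harmonic coordinates back to smooth functions. Almost surely $Y_t=\Phi_t(X_t)$ for all $0<t<\tau$.

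\smallskip
\emph{Step 3: $\Phi$ is a reflection.}
For any small ball $A\subseteq D_t^+$, \eqref{eq:dens} and the area formula give
\[
\int_Au^+(t,\cdot)\le\int_{\Phi_t(A)}u^-(t,\cdot)\le\int_A(u^-\circ\Phi)(t,\cdot)\,\operatorname{Jac}\Phi_t ,
\]
where the Jacobian is taken with respect to the reference measure. Shrinking $A$ shows that $u^-\circ\Phi>0$, so $\Phi$ maps $D^+$ into $D^-$. Interchanging $X$ and $Y$ gives a smooth map from $D^-$ to $D^+$, which we also call $\Phi$. We have $\Phi\circ\Phi=\mathrm{id}$ almost everywhere, and hence everywhere. Comparison of drifts, as in Lemma~\ref{lem:near}, shows that $\Phi$ preserves $\cL$. Near $\Pi_0$ it agrees with $\Phi^0$, so it extends smoothly to $\Omega$ with fixed set $\Pi_0$. By Lemma~\ref{lem:exit} it joins $x$ to $y$, and $(X,Y)$ is its reflection coupling.

\smallskip
\emph{Step 4: uniqueness.}
Given two MMCs from $(x,y)$, choose between them by tossing a fair coin at time $0$. The mixture is an MMC, so it is given by a single map $\Phi$. Both of the original couplings are then given by this map.
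\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{Brackets obstruct reflections}

Consider an open set on which $H$ has constant rank. The form $\Gamma$ defines an inner product on $H$, and symmetries preserve both $H$ and this inner product. If $(E_j)$ is a local orthonormal frame of $H$, then $\cL-\frac12\sum E_j^2$ is a vectorfield congruent to $\hV$ modulo $H$. So symmetries also preserve $\hH=H\oplus\R\hV$. The Lie bracket induces a bilinear bundle map
\[
\beta:H\times\hH\longrightarrow T(\R\times M)/\hH .
\]
Let $\cC=\{v\in H:\beta(v,\cdot)=0\}$, the space of Cauchy characteristics of $\hH$ which lie in $H$. It does not depend on $t$, and it is preserved by symmetries. Where its rank is constant it is integrable, by the Jacobi identity.

\begin{lemma}\label{lem:normal}
Suppose that there is an MMC from $(x,y)$, and that $H$ has constant rank near $w\in\Pi_0$. Then $\nu=\nabla r(w)$ is a non-zero element of $\cC$, transversal to $\Pi_0$.
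\end{lemma}

\begin{proof}
Let $R$ be the space-time derivative of the symmetry $\Phi^0$ at $w$. It fixes $T_w\Pi_0$ and sends $\nu$ to $-\nu$. So $R-\mathrm{Id}$ has range $\R\nu\subseteq H$, and $R$ acts trivially on the target of $\beta$. For $v\in\hH$, write $Rv=v+c\nu$. Since $\beta(\nu,\nu)=0$,
\[
\beta(\nu,v)=\beta(R\nu,Rv)=\beta(-\nu,v+c\nu)=-\beta(\nu,v).\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:exit} this gives the following result, which needs only (A1) and non-explosion.

\begin{theorem}\label{thm:none}
Suppose that $H$ has constant rank and that $\cC=0$ everywhere. Then there is no MMC from any pair of distinct points whose laws are not mutually singular at all times.
\end{theorem}

The condition $\cC=0$ holds whenever $H$ is a contact distribution, whatever the drift. It holds for Brownian motion in dimension at least two together with its iterated Stratonovich integrals up to any order $k\ge2$. It holds for every kinetic diffusion $\dd q=p\,\dd t$, $\dd p=F(q,p)\,\dd t+\dd B$, since $[\partial_{p_j},\hV]\equiv\partial_{q_j}$ modulo $\hH$. The same bracket computation recovers the non-existence theorem of \cite{BK16} for Kolmogorov diffusions of every positive index.

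\subsection{Stable existence forces ellipticity}

\begin{theorem}[Rigidity]\label{thm:rigid}
Suppose that for some $x$ there is an MMC from $(x,y)$ for every $y$ in a non-empty open set $O$. Then $L$ is elliptic on a non-empty open set. If every point is accessible from $x$, then $L$ is elliptic everywhere.
\end{theorem}

Only one starting point is perturbed here, and no constant rank assumption is made. We may assume $x\notin O$. For $y\in O$ write $u^y$, $D^\pm_y$, $\Phi^y$, $Y^y$ and $\tau^y$ for the objects of Section~\ref{sec:refl}, all driven by the same process $X$. The next two lemmas show that, for fixed $z$, the points $\Phi^y(z)$ fill an open subset of a time-slice.

\begin{lemma}\label{lem:cont}
The set $\cM$ is closed. The process $Y^y$ is continuous in probability as a function of $y\in O$. If $z\in D^+_{y_0}$, then $y\mapsto\Phi^y(z)$ is continuous at $y_0$.
\end{lemma}

\begin{proof}
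The MMCs from a convergent sequence of pairs are tight. Any weak limit is Markovian, since the two martingale problems pass to the limit in the joint filtration. It is maximal, since $\{\tau\le t\}$ is closed in path space and the total variation distance is continuous in the starting points. So $\cM$ is closed.

By uniqueness, $(X,Y^y)\to(X,Y^{y_0})$ in law as $y\to y_0$. The limit $Y^{y_0}$ is a measurable function of $X$, so the convergence holds in probability. Thus $\Phi^y\to\Phi^{y_0}$ in measure on compact subsets of $D^+_{y_0}$. For $h=P_{T-t}f$ with $f\in C_c(M)$, the functions $h\circ\Phi^y$ are harmonic and uniformly bounded, so they converge to $h\circ\Phi^{y_0}$ at every point. These functions $h$ separate points and vanish at spatial infinity. Hence $\Phi^y(z)\to\Phi^{y_0}(z)$.
\end{proof}

\begin{lemma}\label{lem:inj}
If $z\in D^+_{y_0}$, then $y\mapsto\Phi^y(z)$ is injective on a neighbourhood of $y_0$.
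\end{lemma}

\begin{proof}
Take distinct $y,y'\in O$, put $W=D^+_y\cap D^+_{y'}$, and let $U$ be the largest open subset of $W$ on which $\Phi^y=\Phi^{y'}$. We first prove:
\begin{equation}\label{eq:claim}
\text{the diffusion killed on leaving $W$ cannot enter $U$ from $W\setminus U$.}
\end{equation}
Otherwise the strong Markov property provides $w=(t_0,a_0)\in W\setminus U$ from which the diffusion enters $U$ immediately. Then $w\in\overline U$, so the local symmetry $\Psi=\Phi^{y'}\circ\Phi^y$ fixes $w$. We construct a $\Psi$-invariant neighbourhood of $w$.

Choose a compact cylinder of radius $\rho_1$ about $w$, inside $W$, on which $\Psi^{\pm1}$ are defined. Take it so small that its projection to $M$ is disjoint from that of its image under $\Phi^y$. Choose $\rho$ and $I=(t_0-s,t_0+s)$ small, with $\Psi^{\pm1}(I\times B_{2\rho})\subseteq I\times B_{\rho_1}$. For non-negative $F\in C_c^\infty(U\cap(I\times B_\rho))$, extension by zero gives a function
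\[
\widehat F=F+F\circ\Phi^y=F+F\circ\Phi^{y'}.
\]
It takes equal values along $X$, $Y^y$ and $Y^{y'}$ at all times. Define the continuous function
\[
\theta(t,a)=1-\E_{(t,a)}\exp\Big(-\int_t^\infty\widehat F(Z_v)\,\dd v\Big).
\]
Conditioning on $\cF_t$ shows that $\theta$ is invariant under both $\Phi^y$ and $\Phi^{y'}$, and hence under $\Psi$. If $s$ is small, Lemma~\ref{lem:cross} gives $\theta<\frac12$ on $I\times(B_{\rho_1}\setminus B_{2\rho})$, whatever the choice of $F$. The diffusion from $w$ spends positive time in $U\cap(I\times B_\rho)$, so $F$ can be chosen with $\theta(w)>\frac12$. Then $N=\{\theta>\frac12\}\cap(I\times B_{2\rho})$ is a $\Psi$-invariant neighbourhood of $w$.

The $\Psi$-invariant Borel sets form a Markov factor on $N$, and its set of resolved points is $U\cap N$. Theorem~\ref{thm:uc} gives $w\in U$. This contradiction proves \eqref{eq:claim}.

Now fix an open neighbourhood $N_0$ of $z=(t,a)$ with compact closure in $D^+_{y_0}$. Let $U_0$ be the non-empty open set on which the diffusion from $z$, killed on leaving $N_0$, has positive density. Choose $t_1$ such that the slice of $U_0$ at time $t_1$ is non-empty. By \eqref{eq:dens} and Lemma~\ref{lem:cont}, for all $y,y'$ near $y_0$ we have $N_0\subseteq W$ and
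\begin{equation}\label{eq:pos}
\P[\,Z_{t_1}\in U_0,\ \tau^y\wedge\tau^{y'}>t_1\,]>0 .
\end{equation}
Suppose that $\Phi^y_t(a)=\Phi^{y'}_t(a)=b$. By Lemma~\ref{lem:reach}, both reflections, restarted at time $t$, join $a$ to $b$. Uniqueness of the MMC from $(a,b)$ gives $U_0\subseteq U$. By \eqref{eq:claim}, on the event in \eqref{eq:pos} we have $Z_v\in U$, and so $Y^y_v=Y^{y'}_v$, for all rational $v\in(0,t_1)$. Letting $v\downarrow0$ gives $y=y'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $y_0\in O$ and $z=(t,a)\in D^+_{y_0}$. By Lemmas~\ref{lem:cont} and~\ref{lem:inj} and invariance of domain,
\begin{equation}\label{eq:open}
y\mapsto\Phi^y_t(a)\ \text{ maps small neighbourhoods of $y_0$ onto neighbourhoods of }\Phi^{y_0}_t(a).
\end{equation}
Symmetries preserve the rank of $H$, so this rank is constant near $\Phi_t^{y_0}(a)$. Applying $\Phi^{y_0}$, it is also constant near $a$. The same argument then applies to the rank of $\cC$. So both ranks are constant near any $m\in M$ such that $u^y(t,m)\ne0$ for some $t>0$ and $y\in O$.

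Every point $m$ accessible from $x$ has this property. If not, then $p_t(y,m)=p_t(x,m)$ for all $t>0$ and $y\in O$. This function is constant in $y\in O$, so by the backward equation it is constant in $t$. Letting $t\downarrow0$ with $y\ne m$ shows that it vanishes, contradicting accessibility.

Fix $y_0\in O$. By Lemma~\ref{lem:reach} the set $\Pi_0$ for $y_0$ is non-empty; choose a point $w=(t,m)$ in it. We have $p_t(x,m)>0$, since otherwise both densities would attain the minimum value $0$ at $m$, and $\dd u^{y_0}(w)$ would vanish. So $H$ and $\cC$ have constant rank near $m$, and $\cC$ defines a foliation there.

Extend the vector $\nu$ of Lemma~\ref{lem:normal} to a local section $\widetilde\nu$ of $\cC$. Take $z=\exp(\varepsilon\widetilde\nu)w\in D^+_{y_0}$ with $\varepsilon$ small. For $y$ close to $y_0$, a fixed neighbourhood of $w$ lies in the domain of $\Phi^y$, and the integral curve of $\widetilde\nu$ through $w$ crosses $\{u^y=0\}$ at a point close to $w$. The reflection $\Phi^y$ fixes that point. It maps the short arc from there to $z$ onto a curve which is tangent to $\cC$ and has the same length. Hence $\Phi^y(z)$ lies in the local leaf of $\cC$ through $w$. By \eqref{eq:open} this leaf has dimension $n$. Since $\cC\subseteq H$, the diffusion is elliptic near $m$.

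If every point is accessible then the rank of $H$ is locally constant on the connected manifold $M$, so it equals $n$ everywhere.
\end{proof}

Thus if $L$ fails to be elliptic at even one point, and all points are accessible from one another, then $\cM$ is closed and nowhere dense. In the elliptic case with complete metric, the classification of \cite{BK17} takes over.

\subsection{Nilpotent diffusions}

For a nilpotent diffusion, $\hV,V_1,\dots,V_d$ generate a finite-dimensional nilpotent Lie algebra. By Palais' theorem \cite{Palais} it integrates to a right action of a simply connected nilpotent group $G$ on $\R\times M$. The action is transitive, by (A1). The space-time diffusion from $z$ is $z\cdot g_s$, where $g_s$ is a left-invariant diffusion on $G$. Elapsed time defines a homomorphism $G\to\R$. Its kernel $G_0$ is connected and acts transitively on $M$.

\begin{lemma}\label{lem:nil}
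Nilpotent diffusions satisfy {\rm(A2)} and {\rm(A3)}. If a nilpotent diffusion is elliptic at one point, then $p_t$ is positive everywhere for all $t>0$.
\end{lemma}

\begin{proof}
Left-invariant diffusions do not explode, and $G$ acts by homeomorphisms, so (A2) follows by dominated convergence.

The transition density of $g_s$ is positive on a non-empty open subsemigroup $\Sigma$ of $G$. A nilpotent group contains no free subsemigroup on two generators, so $\sigma\Sigma\cap\sigma'\Sigma\neq\emptyset$ for all $\sigma,\sigma'\in\Sigma$. Hence $\Sigma\Sigma^{-1}$ is an open subgroup, and equals $G$. Given $a,b\in M$, it follows that $(0,a)\sigma=(0,b)\sigma'$ for some $\sigma,\sigma'\in\Sigma$. The orbit maps are submersions, so both transition densities are positive at this space-time point. This proves (A3).

Next, if $A$ and $A'$ are subgroups of a connected nilpotent Lie group and $AA'$ is open, then $AA'$ is the whole group. Indeed, by induction on the nilpotency class, every double coset is a central translate of $AA'$. So all double cosets are open, and there is only one. Apply this in $G_0$, with $A$ the stabilizer of an elliptic point and $A'$ the connected subgroup generated by $V_1,\dots,V_d$. We conclude that $A'$ is transitive on $M$. By Bony's strong maximum principle \cite{Bony}, a zero of $p_t(x,\cdot)$ propagates along the trajectories of $\pm V_1,\dots,\pm V_d$, and so to all of $M$. This is impossible.
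\end{proof}

\begin{theorem}[The conjecture for nilpotent diffusions]\label{thm:nil}
For a nilpotent diffusion the set $\cM$ is closed and nowhere dense, unless the diffusion is Brownian motion with drift on a Euclidean space or a circle.
\end{theorem}

\begin{proof}
The set $\cM$ is closed by Lemma~\ref{lem:cont}. Suppose that it has interior. By Theorem~\ref{thm:rigid} the diffusion is elliptic somewhere. By Lemma~\ref{lem:nil} all points are accessible, and so, by Theorem~\ref{thm:rigid} again, it is elliptic everywhere.

Give the subgroup $A'$ of the last proof its left-invariant sub-Riemannian metric, which is complete. The orbit map $A'\to M$ does not increase length, and every curve in $M$ lifts to a horizontal curve of the same length. So $M$ is complete. If $n=1$ then $M$ is a line or a circle. If $n\ge2$, the theorem of \cite{BK17} shows that $M$ is a Euclidean space, a sphere or a hyperbolic space. A simply connected homogeneous space of $G_0$ is contractible, which excludes the sphere. Since $A'$ has polynomial growth \cite{Guivarch}, the number of $1$-separated points in a ball of $M$ grows polynomially with the radius. This excludes hyperbolic space.
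\end{proof}

On a Carnot group the exceptional pairs can be listed. Let $V_1,\dots,V_d$ be an orthonormal basis of the first layer $\mathfrak g_1$ of its Lie algebra $\mathfrak g$, and let $V_0=0$.

\begin{corollary}\label{cor:carnot}
Brownian motion on a Carnot group admits an MMC from $(x,y)$ if and only if $x^{-1}y=\exp v$ for some $v\in\mathfrak g_1$ which is central in $\mathfrak g$.
\end{corollary}

\begin{proof}
Such a $v\ne0$ spans an orthogonal direct factor $\R$, and we reflect in that factor.

Conversely, let $x\neq y$ and let $\Phi$ be given by Theorem~\ref{thm:main}. Each $\Phi_t$ is a local sub-Riemannian isometry. By \cite{LO}, an isometry between open subsets of a Carnot group is locally the restriction of an affine isometry, that is, of an isometric automorphism followed by a left translation. Affine isometries preserve $L$, so preservation of $\cL$ forces $\partial_t\Phi_t=0$. An affine map is determined by its germ. Hence along a path $(Z_t)_{0<t\le\tau}$ with $\tau<\infty$, the map $\Phi$ coincides with a single affine isometry, which sends $x$ to $y$.

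This isometry fixes $m=X_\tau$, so it has the form $g\mapsto m\,\alpha(m^{-1}g)$ with $\alpha$ an automorphism. The derivative of $\alpha$ is the reflection in a hyperplane along the vector $\nu\in\mathfrak g_1$, and it preserves the layers. So it fixes $\nu^\perp\subset\mathfrak g_1$ and all the higher layers. By Lemma~\ref{lem:normal}, $[\nu,\mathfrak g_1]\subseteq\mathfrak g_1\cap[\mathfrak g,\mathfrak g]=0$, so $\nu$ is central. Therefore $g^{-1}\alpha(g)\in\exp(\R\nu)$ for all $g$, and $x^{-1}y\in\exp(\R\nu)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Under (A1)--(A3), reflection is the only mechanism which makes a coupling both Markovian and maximal (Theorem~\ref{thm:main}). Reflections can occur in degenerate diffusions, but when all points are accessible they cannot join an open set of pairs (Theorem~\ref{thm:rigid}). So, for such diffusions, the ellipticity assumed in the classification of \cite{BK17} is a consequence of the coupling hypothesis. In particular the conjecture of \cite{BK16} holds for generic starting pairs (Theorem~\ref{thm:nil}), and the Grushin diffusion shows that some exceptional set must be allowed.

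Three problems remain. First, our reflection is constructed on $D^+\cup\Pi_0\cup D^-$, which contains everything the two processes visit up to the coupling time. We have not shown that it extends across the characteristic part of the mirror, and it is natural to ask whether it does so when $p_t$ is positive. Second, outside the nilpotent case the final classification still assumes a complete metric, and we do not know whether (A2) can replace that assumption. Third, our arguments use the Markov property of the coupling at all times. They say nothing about couplings which look ahead by a bounded amount, whose efficiency is the subject of a further question in \cite{BK16}.

\end{document}
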